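\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\Mem}{Mem}
\DeclareMathOperator{\Sub}{Sub}

\title{Diophantine Sets in Free Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove analogues of the Davis--Putnam--Robinson--Matiyasevich theorem for free Lie algebras of rank at least two over any field. A relation on a proper finitely generated subalgebra is Diophantine if and only if it is listable. In infinite rank we determine all Diophantine sets. In finite rank the listable sets are exactly those that become Diophantine when one adds either one free generator or length constraints.
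\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study which sets can be defined by equations in a free Lie algebra $L$ of rank at least two over a field $K$. We prove that for every proper finitely generated subalgebra $H$, a subset of $H^n$ is Diophantine in $L$ if and only if it is listable (Theorem \ref{th:main}). Over a finite or finitely generated field ``listable'' means recursively enumerable; the general definition is in Section \ref{se:listable}. If $L$ has infinite rank we find all its Diophantine sets: they are the listable unions of images of polynomial maps in a fixed number of variables (Theorem \ref{th:infinite}). If $L$ has finite rank $m$, then a subset of $L^n$ is listable if and only if it is Diophantine in the free Lie algebra of rank $m+1$, and also if and only if it is definable in $L$ by equations with length constraints (Theorem \ref{th:finite}). Apart from Theorem \ref{th:infinite}, the results hold over any integral domain, properness being understood over the field of fractions.

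The negative solution of Hilbert's tenth problem came as a consequence of a stronger theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}: over $\Z$ the Diophantine sets are exactly the recursively enumerable ones. This was extended to $\Z[t]$ by Denef \cite{Denef} and to $\mathbb{F}_q[t]$ by Demeyer \cite{Demeyer}. Pasten \cite{Pasten} studies the same property for general structures.

Earlier work on free Lie algebras concerns undecidability. Roman'kov \cite{Rom} proved it for equations in free Lie rings. Garreta, Miasnikov and Ovchinnikov \cite{GMO} interpreted rings of integers of global fields in non-abelian free Lie algebras over infinite finitely generated rings. In both cases the arithmetic comes from the coefficients. The closest predecessor of our paper is the work of Kharlampovich and Myasnikov \cite{KM}. For rank at least three and any field $K$ (any integral domain in the journal version) they proved that finite systems of equations are undecidable, and in characteristic zero they interpreted $\Z$ by equations. Theorem \ref{th:main} contains both results, and gives them in rank two and in every characteristic. We also show that a finite system is equivalent to one equation. Hence one quadratic equation with a parameter is undecidable for all $K$ and all ranks at once (Theorems \ref{th:single} and \ref{th:undec}). This covers Questions 1 and 3 in the arXiv version of \cite{KM}.

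The main step is to define substitution by equations. We code Lie polynomials $Y$ in $r$ variables by elements of a fixed subalgebra. We then construct one system which expresses $y=Y(u_1,\ldots,u_r)$, with $Y$, $y$ and all the $u_i$ as unknowns, whenever the $u_i$ do not generate $L$ (Theorem \ref{th:sub}). The construction moves operators from one side of a bracket to the other modulo a subspace $[H,L]$, a device used in \cite{KM} for one-dimensional $H$. Substitutions then simulate Turing machines directly, so we need neither Matiyasevich's theorem nor its analogues for polynomial rings.

We use some information on the equation $[g_1,z_1]+\ldots+[g_t,z_t]=0$. It was investigated by Remeslennikov and St\"ohr \cite{RS} and by Altassan and St\"ohr \cite{AS}, and part 1) of Lemma \ref{le:linear} is a version of their reduction to the case of free generators. Algebraic sets that lie in a finite-dimensional subspace were described by Daniyarova and Remeslennikov \cite{DR}.

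Our description in finite rank is not complete, and we leave the following questions open.

\begin{enumerate}
\item[1)] If $L$ has finite rank, is every listable subset of $L^n$ Diophantine in $L$ itself? By Theorem \ref{th:finite} it is enough to decide this for the graph of one isomorphism.
\item[2)] Is $L\setminus\{0\}$ Diophantine when $L$ has finite rank over a finite field?
\end{enumerate}

\section{E-definable and listable sets}\label{se:listable}

Throughout, $K$ is an integral domain and $L$ is a free Lie $K$-algebra with a finite or infinite basis $A$, in which we fix two distinct letters $a,b$. We write $\langle X\rangle$ for the subalgebra generated by $X$, and $\bar u$ for a tuple $(u_1,\ldots,u_r)$.

Equations are built from unknowns and constants from $L$ by means of $+$, $-$ and $[\ ,\ ]$. (Allowing multiplication by scalars changes none of the results.) An equation is \emph{integral} if all its constants belong to $A$. An \emph{e-formula} is obtained from equations by finite conjunctions and existential quantifiers. The sets defined by e-formulas are called \emph{e-definable} or \emph{Diophantine}. A structure is \emph{e-interpretable} in $L$ if there is a map onto it from an e-definable set, such that equality and the graphs of the operations have e-definable preimages.

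Since $K$ need not be countable, we use a positive form of enumerability over a ring, in the spirit of \cite{BSS}.

\begin{definition}
Let $M$ be a free $K$-module with basis $v_0,v_1,\ldots$. A set $S\subseteq M$ is listable if there are a finite tuple of parameters $\bar\kappa\in K^s$ and a computable sequence $\Sigma_e(\bar\tau,\xi_0,\ldots,\xi_{n_e},\bar\eta)$, $e\in\N$, of finite systems of polynomial equations with integer coefficients such that
$$
S=\bigcup_{e\in\N}\Big\{\sum_{i=0}^{n_e}\alpha_iv_i \ \Big|\ \alpha_i\in K,\ \Sigma_e(\bar\kappa,\bar\alpha,\bar\eta)\text{ has a solution }\bar\eta\text{ in }K\Big\}.
$$
The length of $\bar\eta$ may depend on $e$.
\end{definition}

We apply this to free Lie algebras of finite rank with a Hall basis, to free associative algebras of finite rank with the basis of words, and to their finite direct powers. All these bases are numbered effectively.

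If $K$ is a finitely generated ring or a finitely generated field, the listable sets are the recursively enumerable ones. Indeed, such a $K$ is computable, so one can search for solutions of all $\Sigma_e$. Conversely, if $\bar\kappa$ generates $K$, each vector is singled out by equations $Q_i(\bar\kappa)\xi_i=P_i(\bar\kappa)$ with integer polynomials $P_i,Q_i$.

Call a linear map \emph{effective} if an algorithm computes the images of the basis vectors, with coordinates written as integer polynomials in a fixed finite tuple from $K$. Homomorphisms between free Lie algebras of finite rank are effective, and so is the embedding of such an algebra into its enveloping algebra.

\begin{lemma}\label{le:listable}
\begin{enumerate}
\item[1)] Images and preimages of listable sets under effective maps are listable.
\item[2)] Let $L_0$ be generated by a finite subset of $A$ containing $a,b$. If $S\subseteq L_0^n$ is e-definable in $L$, then $S$ is listable.
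\end{enumerate}
\end{lemma}

\begin{proof}
1) For the image, add to $\Sigma_e$ the equations for the coordinates of the image vector. For the preimage, write for each pair $(e,d)$ the system which says that a combination of the first $d$ basis vectors is mapped into the set given by $\Sigma_e$.

2) By 1) we may enlarge $L_0$ so that it contains the constants of the defining system. Since $L_0$ is a retract of $L$, all unknowns may be taken in $L_0$. For each bound on their degrees the system becomes a finite polynomial system for their coordinates. The parameters are the coordinates of the constants.
\end{proof}

By 1), listability of $S\subseteq L_0^n$ does not depend on the choice of $L_0$. So we may speak of listable relations on a finitely generated subalgebra of $L$ in any rank.

\section{Subalgebras and linear equations}\label{se:subalgebras}

We regard $L$ as a subset of its enveloping algebra $U$, the free associative algebra on $A$. Let $U_n$ be the component of degree $n$, let $U_{\geq n}=\bigoplus_{i\geq n}U_i$, and let $V=U_1$. The adjoint action of $P\in U$ on $z\in L$ is written $P\circ z$, so
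$$
(x_1x_2\cdots x_n)\circ z=[x_1,[x_2,\ldots,[x_n,z]\ldots]]\qquad (x_i\in L).
$$
We use Lazard elimination, which holds over any commutative ring \cite[Ch.~II, \S2.9]{Bou}:

\begin{itemize}
\item[(L)] The free Lie algebra on a disjoint union $X\cup T$ is the direct sum of $\langle X\rangle$ and the ideal generated by $T$. This ideal is freely generated, as a Lie algebra, by the elements $w\circ t$, where $t\in T$ and $w$ is a possibly empty word in $X$.
\end{itemize}

In the rest of this section $K$ is a field. Let $\hat x$ be the highest homogeneous component of $x\neq0$. For a subalgebra $H$, let $\gr H$ be the graded subalgebra spanned by the $\hat x$ with $0\neq x\in H$. Since $\gr H\cap V=H\cap V$, the subalgebra $H$ is proper if and only if $\gr H$ is. We need the Shirshov--Witt and Poincar\'e--Birkhoff--Witt theorems in the following forms (see \cite{Shi,Bah,Reu}).

\begin{itemize}
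\item[(S)] A subalgebra $H$ generated by $r$ elements of degree at most $\ell$ has a \emph{reduced basis}: a free basis $g_1,\ldots,g_t$ with $t\leq r$ and $\deg g_i\leq \ell$, such that $\hat g_1,\ldots,\hat g_t$ is a free basis of $\gr H$. If $t=r$, the original generators also form a free basis. In particular, commuting elements of $L$ are linearly dependent.
\item[(P)] $U$ is a free left and a free right module over the enveloping algebra $U(H)$, with a basis containing $1$. Moreover, $HU\cap L=UH\cap L=H$.
\end{itemize}

A finite tuple $B$ is \emph{free over} $H$ if a free basis of $H$ together with $B$ is a free basis of $\langle H,B\rangle$. Equivalently, $\langle H,B\rangle$ is the free product of $H$ and the free Lie algebra on $B$. In this case $B$ is free over every subalgebra of $H$, since the enveloping algebra of such a free product is a direct sum of tensor powers of $U(H)$. If $B$ consists of homogeneous elements and is free over $\gr H$, then comparison of highest components shows that $B$ is free over $H$ and $\gr\langle H,B\rangle=\langle\gr H,B\rangle$.

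\begin{lemma}\label{le:derivative}
Let $g_1,\ldots,g_t$ be homogeneous elements of degree at most $\ell$ which freely generate a subalgebra. There are homomorphisms of right $U$-modules $\partial_i:U_{\geq\ell}\to U$ such that $\partial_i(g_jz)=\delta_{ij}z$ whenever $g_jz\in U_{\geq\ell}$. Likewise, there are homomorphisms of left $U$-modules $\partial_i':U_{\geq\ell}\to U$ such that $\partial_i'(zg_j)=\delta_{ij}z$ whenever $zg_j\in U_{\geq\ell}$.
\end{lemma}

\begin{proof}
By (P), $U$ is a free module over the free associative algebra on $g_1,\ldots,g_t$. So the sum of the subspaces $g_jU_{\ell-\deg g_j}$ of $U_\ell$ is direct. Define $\partial_i$ on this sum by the required formula and extend it linearly to $U_\ell$. Then extend it to the free right module $U_{\geq\ell}=U_\ell\otimes U$. The second statement is symmetric.
\end{proof}

If $H=\langle u_1,\ldots,u_r\rangle$ then, over any coefficient ring,
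\begin{equation}\label{eq:HL}
[H,L]=[u_1,L]+\ldots+[u_r,L].
\end{equation}
Indeed, by the Jacobi identity the elements $x$ for which $[x,L]$ lies in the right-hand side form a subalgebra.

\begin{lemma}\label{le:linear}
Let $g_1,\ldots,g_t$ be a reduced basis of $H$, with $\deg g_i\leq\ell$.
\begin{enumerate}
\item[1)] If $n\geq2\ell$, $z_i\in L\cap U_{n-\deg g_i}$ and $\sum_i[\hat g_i,z_i]=0$, then all $z_i$ belong to $\gr H$.
\item[2)] If $v\in[H,L]$ has degree $n\geq 2\ell$, then $\hat v=\sum_i[\hat g_i,z_i]$ for some $z_i\in L\cap U_{n-\deg g_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We have $\sum_j\hat g_jz_j=\sum_jz_j\hat g_j$ and $z_j\in U_{\geq\ell}$. Apply the map $\partial_i$ given by Lemma \ref{le:derivative} for $\hat g_1,\ldots,\hat g_t$. We get $z_i=\sum_j\partial_i(z_j)\hat g_j$, so $z_i\in\gr H$ by (P).

2) By (\ref{eq:HL}) we can write $v=\sum_i[g_i,y_i]$. Do this with $d=\max_i(\deg g_i+\deg y_i)$ minimal, and let $z_i$ be the component of $y_i$ of degree $d-\deg g_i$. If $d=n$ we are done. If $d>n$ then $\sum_i[\hat g_i,z_i]=0$. By 1), $z_i=P_i(\hat g_1,\ldots,\hat g_t)$, where the Lie polynomial $P_i$ is homogeneous of weight $d-\deg g_i$ when its $j$-th variable has weight $\deg g_j$. The $\hat g_j$ are free generators, so also $\sum_i[g_i,P_i(g_1,\ldots,g_t)]=0$. Replacing $y_i$ by $y_i-P_i(g_1,\ldots,g_t)$ lowers $d$, a contradiction.
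\end{proof}

Our subalgebras will be generated by unknowns, so we cannot choose constants that are free over them in advance. The next lemma provides a finite list of candidates.

\begin{lemma}\label{le:blocks}
For all $r,k\geq 1$ there is a finite set $\B(r,k)$ of $k$-tuples of Lie monomials in $A$, independent of $K$, with the following property. If a proper subalgebra $G$ is generated by at most $r$ homogeneous elements, then some $B\in\B(r,k)$ is free over $G$ and satisfies $\langle G,B\rangle\neq L$.
\end{lemma}

\begin{proof}
Suppose first that $A$ is finite. For each ordered pair of distinct letters $x,y$, split the elements $x^i\circ y$, $1\leq i\leq(r+1)k$, into $r+1$ tuples of length $k$. Let $\B(r,k)$ consist of all these tuples.

Choose a hyperplane $V'$ of $V$ containing $G\cap V$, a letter $x\notin V'$, and another letter $y$. Then $G$ lies in the ideal $I=V'\oplus[L,L]$ generated by $V'$. For some $\beta\in K$ the element $y'=y-\beta x$ belongs to a basis of $V'$. By (L), the elements $x^i\circ y=x^i\circ y'$, $i\geq1$, are part of a free basis of $I$.

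Let $B_1,\ldots,B_{r+1}$ be the tuples made from the pair $x,y$. Put $G_0=G$ and $G_j=\langle G_{j-1},B_j\rangle$. The image of $G_{r+1}$ in $I/[I,I]$ has dimension at least $(r+1)k$, so the rank of $G_{r+1}$ is at least $(r+1)k$. If each step raised the rank by at most $k-1$, this rank would be at most $r+(r+1)(k-1)=(r+1)k-1$. So some step raises the rank by $k$. By (S), the corresponding $B_j$ is free over $G_{j-1}$, hence over $G$. Finally, $\langle G,B_j\rangle\subseteq I\neq L$.

If $A$ is infinite, split $(r+1)k$ distinct letters into $r+1$ tuples and use the same count with $I=L$. In this case every finitely generated subalgebra is proper.
\end{proof}

\section{E-definability of subalgebras and substitutions}

For unknowns $\bar u=(u_1,\ldots,u_r)$ and $y$, let $\Test(\bar u;y)$ be the conjunction of the e-formulas
$$
\exists z_1\ldots z_r\quad [y,[c,[x,[x,d]]]]=[u_1,z_1]+\ldots+[u_r,z_r]
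$$
over all $x\in\{u_1,\ldots,u_r,[a,b]\}$ and all $(c,d)\in\B(r+2,2)$. Put
$$
\Mem(\bar u;y)=\Test(\bar u;y)\wedge\bigwedge_{i=1}^r\Test(\bar u;[y,u_i]).
$$

\begin{lemma}\label{le:mem}
Let $\bar u\in L^r$ and $H=\langle\bar u\rangle$. Every $y\in H$ satisfies $\Mem(\bar u;y)$. If $K$ is a field and $H\neq L$, then no other element does.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{eq:HL}). Let $K$ be a field, $H\neq L$, and $G=\gr H$.

\medskip
{\it Claim.} If $y\notin H$ satisfies $\Test(\bar u;y)$, then $H+Ky=H+V$.

\medskip
The solutions $y$ of $\Test(\bar u;y)$ form a subspace containing $H$. So we may assume that $y$ has minimal degree in $y+H$, and then $\hat y\notin G$. Let $x$ be an element of largest degree $\ell\geq2$ among $u_1,\ldots,u_r,[a,b]$, and put $G'=\langle G,\hat y,\hat x\rangle$.

Suppose that $G'\neq L$. By Lemma \ref{le:blocks} some pair $(c,d)\in\B(r+2,2)$ is free over $G'$. Put
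$$
G''=\langle G',c\rangle,\qquad P=\hat y\,c\,\hat x^2\in U(G''),\qquad n=\deg y+\ell+\deg c+\deg d.
$$
Apply Lemma \ref{le:derivative} to a homogeneous free basis of $G'$ together with $c,d$. All these elements have degree at most $n$. We obtain a homomorphism of left modules $\partial':U_{\geq n}\to U$ which vanishes on $UG''\cap U_{\geq n}$ and sends $zd$ to $z$. Since $P\circ d\equiv Pd$ modulo $UG''$, we have
$$
\partial'(P\circ d)=P\neq0.
$$
Thus $P\circ d\neq 0$, and it is the highest component of $v=[y,[c,[x,[x,d]]]]$. Its degree is $n+\ell\geq2\ell$.

By assumption $v\in[H,L]$. Lemma \ref{le:linear} gives $P\circ d=\sum_i[\hat g_i,z_i]$ with $\hat g_i\in G$ and $z_i\in U_{\geq n}$. Applying $\partial'$ we get
$$
P=\sum_i\hat g_i\,\partial'(z_i)\in GU.
$$
By (P) there is a projection of left $U(G'')$-modules $U\to U(G'')$, so $P\in G\,U(G'')$. The part of $U(G'')$ of degree one in the free generator $c$ is $U(G')\,c\,U(G')\cong U(G')\otimes U(G')$. Hence $\hat y\otimes\hat x^2\in G\,U(G')\otimes U(G')$, and so $\hat y\in GU\cap L=G$. This is a contradiction.

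Therefore $G'=L$. Since $G\cap V\neq V$ and $\deg x\geq2$, it follows that $y$ has degree one and $V=(H\cap V)+Ky$. The claim is proved.

\medskip
Now let $y\notin H$ satisfy $\Mem(\bar u;y)$. By the claim, each $[y,u_i]$ lies in $H+V=H+Ky$. So $H+Ky$ is invariant under the adjoint action of $H$, and hence is a subalgebra. It contains $V$, so it equals $L$. On the other hand, by Lemma \ref{le:blocks} some pair is free over $G$, hence over $H$. Thus $H$ has codimension at least two, a contradiction.
\end{proof}

Next we express that two elements are values of the same Lie polynomial. Let $B=(h_1,\ldots,h_r,s,c,d)$ be a tuple of constants. Put $N=\langle\bar u,B\rangle$, and let $\equiv$ denote congruence modulo
$$
R=\sum_i[u_i,N]+\sum_i[h_i,N]+[s,N].
$$
Consider the following condition on $p$ and $y$: we have $p\in\langle\bar h\rangle$ and $y\in\langle\bar u\rangle$, and there exist $z_i,z_i'\in N$ such that
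\begin{gather}
[c,z_i]\equiv[z_i',d]\qquad(1\leq i\leq r),\label{eq:one}\\
\big[c,\ [p,[s,d]]-[s,[y,d]]\big]\equiv\sum_i[c,[h_i,z_i]]-\sum_i[[z_i',u_i],d].\label{eq:two}
\end{gather}
Write each congruence as an equation with $2r+1$ new unknowns from $N$. Then replace each statement of membership in $\langle\bar h\rangle$, $\langle\bar u\rangle$ or $N$ by the corresponding formula $\Mem$. We get an e-formula $\Theta_B(\bar u;p,y)$.

\begin{lemma}\label{le:transfer}
\begin{enumerate}
\item[1)] $\Theta_B(\bar u;Y(\bar h),Y(\bar u))$ holds for all $B$, all $\bar u$, and every Lie polynomial $Y$ over $K$ in $r$ variables.
\item[2)] Suppose that $K$ is a field, $B$ is free over $\langle\bar u\rangle$, and $N\neq L$. If $\Theta_B(\bar u;p,y)$ holds, then $p=Y(\bar h)$ for a unique Lie polynomial $Y$, and $y=Y(\bar u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $p=Y(\bar h)$ and $y=Y(\bar u)$. For a sequence of indices $i_1,\ldots,i_n$ put $D_j=h_{i_{j+1}}\cdots h_{i_n}\,s\,u_{i_1}\cdots u_{i_{j-1}}$. In $U$ we have the telescoping sum
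$$
h_{i_1}\cdots h_{i_n}s-s\,u_{i_1}\cdots u_{i_n}=\sum_{j=1}^n(h_{i_j}D_j-D_ju_{i_j}).
$$
Expanding $Y$ as an associative polynomial, we find associative polynomials $Z_1,\ldots,Z_r$ in $\bar u,\bar h,s$ such that
\begin{equation}\label{eq:assoc}
ps-sy=\sum_i(h_iZ_i-Z_iu_i).
\end{equation}
Let $Z\mapsto Z^*$ be the anti-automorphism of $U$ that acts as $-1$ on $L$. If $x$ is one of $u_i,h_i,s$ and $z,z'\in N$, then $[x\circ z',z]+[z',x\circ z]=[x,[z',z]]\in R$. By induction,
$$
[c,Z\circ d]\equiv[Z^*\circ c,d]
$$
for every associative polynomial $Z$ in $\bar u,\bar h,s$. Put $z_i=Z_i\circ d$ and $z_i'=Z_i^*\circ c$. Then (\ref{eq:one}) holds. Also $[z_i',u_i]=(Z_iu_i)^*\circ c$, so $[[z_i',u_i],d]\equiv[c,(Z_iu_i)\circ d]$, and (\ref{eq:two}) follows from (\ref{eq:assoc}). All the formulas $\Mem$ hold by Lemma \ref{le:mem}.

2) By Lemma \ref{le:mem}, the formulas $\Mem$ now express true membership. In particular $p=Y(\bar h)$, and $Y$ is unique because the $h_i$ are free generators. Let $\bar g$ be a free basis of $H=\langle\bar u\rangle$. Then $U(N)$ is the free associative algebra on $\bar g,\bar h,s,c,d$. Let $U'$ be its subalgebra generated by $1,\bar g,\bar h,s$. Define linear maps $\mu,\rho,\lambda:U(N)\to U'$ by
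$$
\mu(cwd)=w,\qquad\rho(wd)=w,\qquad\lambda(cw)=w
$$
for words $w$ in $\bar g,\bar h,s$, each map being zero on all other words. For $z\in N$ and $x\in\langle\bar g,\bar h,s\rangle$ we have
\begin{gather*}
\mu([x,z])=0,\qquad\mu([c,z])=\rho(z),\qquad\mu([z,d])=\lambda(z),\\
\rho([x,z])=x\rho(z),\qquad\lambda([z,x])=\lambda(z)x.
\end{gather*}
So $\mu(R)=0$. Applying $\mu$ to (\ref{eq:one}) gives $\rho(z_i)=\lambda(z_i')$; call this element $Z_i$. Applying $\mu$ to (\ref{eq:two}) then gives (\ref{eq:assoc}), with $Z_i\in U'$.

Define a linear map $\nu:U'\to U(H)$ by
$$
\nu(h_{i_1}\cdots h_{i_n}\,s\,w)=w\,u_{i_1}\cdots u_{i_n}
$$
for $n\geq0$ and words $w$ in $\bar g$, and let $\nu$ be zero on all other words. If $Z=h_{i_1}\cdots h_{i_n}sw$, then $\nu(h_iZ)$ and $\nu(Zu_i)$ both equal $w\,u_iu_{i_1}\cdots u_{i_n}$. If $Z$ is any other word, both are zero. So $\nu$ kills the right-hand side of (\ref{eq:assoc}), and $Y(\bar u)=\nu(ps)=\nu(sy)=y$.
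\end{proof}

From now on we put
$$
f_i=a^i\circ b\quad(i\geq1),\qquad F_r=\langle f_1,\ldots,f_r\rangle,\qquad F=\bigcup_rF_r.
$$
By (L), the $f_i$ freely generate $F$, and $F_r$ is a direct summand of the $K$-module $L$. We view $Y\in F_r$ as a Lie polynomial, and write $Y(\bar u)$ for its image under the homomorphism $f_i\mapsto u_i$.

Let $\tilde K$ be the field of fractions of $K$ and $\tilde L=L\otimes_K\tilde K$. We call a finite tuple in $L$, and the subalgebra it generates, \emph{small} if it does not generate the $\tilde K$-algebra $\tilde L$. Over a field the small subalgebras are just the proper finitely generated ones. Every tuple in $F$ is small, and so is every tuple of length less than $|A|$.

\begin{theorem}\label{th:sub}
Let $L$ be a free Lie algebra of rank $>1$ over an integral domain. For every $r\geq1$ there is an integral e-formula $\Sub_r(Y,\bar u,y)$ such that for all small $\bar u\in L^r$ and all $Y,y\in L$,
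$$
\Sub_r(Y,\bar u,y)\ \Longleftrightarrow\ Y\in F_r\ \text{ and }\ y=Y(\bar u).
$$
In particular, all small subalgebras are e-definable.
\end{theorem}

\begin{proof}
Let $\bar f=(f_1,\ldots,f_r)$ and put
$$
\Sub_r(Y,\bar u,y)=\bigwedge_{B\in\B(2r,r+3)}\exists p\ \big(\Theta_B(\bar f;p,Y)\wedge\Theta_B(\bar u;p,y)\big).
$$
If $Y\in F_r$ and $y=Y(\bar u)$, this formula holds by part 1) of Lemma \ref{le:transfer}.

Conversely, suppose it holds in $L$. Then it holds in $\tilde L$, where we now work. Let $H=\langle\bar u\rangle$ and $G=\langle\gr H,\bar f\rangle$. The $f_i$ have degree at least two, so $G\cap V=H\cap V$ and $G$ is proper. Choose $B\in\B(2r,r+3)$ for $G$ by Lemma \ref{le:blocks}. Then $B$ is free over $\langle\bar f\rangle$ and over $\gr H$, hence over $H$. Both $\langle\bar f,B\rangle$ and $\gr\langle H,B\rangle$ lie in the proper subalgebra $\langle G,B\rangle$. So part 2) of Lemma \ref{le:transfer} applies to both formulas $\Theta_B$. They share the element $p$, and therefore $Y\in F_r\otimes\tilde K$ and $y=Y(\bar u)$. Since $Y\in L$ and $F_r$ is a direct summand of $L$, we get $Y\in F_r$.
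\end{proof}

\section{E-definability of listable sets in a free Lie algebra of rank $>1$}

In the next three lemmas a \emph{letter} is one of the free generators $f_i$ of $F$. By Theorem \ref{th:sub}, a subalgebra generated by finitely many letters is e-definable in $L$, and so is the graph of any homomorphism from it to $F$.

Fix $X=\{f_1,\ldots,f_r\}$ and two further letters $t,t'$. Let $W$ be the set of words in $X$, including the empty word, and let $\A=KW$ be the free associative algebra on $X$. By (L), the map $P\mapsto P\circ t$ is a linear bijection from $\A$ onto the part of $\langle X,t\rangle$ of degree one in $t$.

This part is e-definable, because it consists of those $z=z(t)\in\langle X,t\rangle$ for which
$$
z(t+t')=z(t)+z(t').
$$
Indeed, the equation forces the component of degree zero in $t$ to vanish. If an associative word of $z$ contained $t$ twice, then replacing its first $t$ by $t'$ would give a word that occurs only on the left-hand side.

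We call a relation on $\A$ e-definable if its image under $P\mapsto P\circ t$ is e-definable in $L$. A map is e-definable if its graph is.

\begin{lemma}\label{le:machine}
For every computable function $g:W\times W\to W$, the bilinear extension $g:\A\times\A\to\A$ is e-definable.
\end{lemma}

\begin{proof}
We use a linear version of Post's simulation of machines by rewriting rules \cite{Post}. The function $g$ is computed by a deterministic machine with two stacks \cite[Ch.~7]{HU}. We write the stacks as words with their tops on the right, and keep the state on top of the first stack. This gives a finite alphabet $\Gamma$, containing $X$ and new symbols $\#,\sigma_0,\sigma_1$, and finitely many rules $(p_j,p_j')\to(q_j,q_j')$ whose entries are words in $\Gamma$. The $j$-th rule turns a pair $(wp_j,w'p_j')$ into $(wq_j,w'q_j')$, and the following hold:
\begin{itemize}
\item[(i)] at most one rule applies to any pair of words;
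\item[(ii)] no rule applies if the first word ends with $\sigma_1$;
\item[(iii)] for $v,v'\in W$ the rules lead from $(\#v\sigma_0,\#v')$ to $(\#g(v,v')\sigma_1,\#)$.
\end{itemize}

Identify $\Gamma$ with a set of letters containing $X$ but not $t,t'$, and put $E=\langle\Gamma,t,t'\rangle$. For associative polynomials $P,P'$ in $\Gamma$ write
$$
\{P,P'\}=[P\circ t,P'\circ t'].
$$
By (L), the elements $\{w,w'\}$, for words $w,w'$, form a basis of the part $E_{11}$ of $E$ of degree one in each of $t,t'$. Let $\varphi_j$ be the endomorphism of $E$ that fixes $\Gamma$ and sends $t,t'$ to $p_j\circ t,\ p_j'\circ t'$. Define $\psi_j$ in the same way from $q_j,q_j'$. Then
$$
(\varphi_j-\psi_j)\{w,w'\}=\{wp_j,w'p_j'\}-\{wq_j,w'q_j'\}.
$$
We claim that for $P,P',Q\in\A$ the equality $g(P,P')=Q$ holds if and only if there are $z_j\in E$ with
\begin{equation}\label{eq:machine}
\{\#P\sigma_0,\#P'\}-\{\#Q\sigma_1,\#\}=\sum_j(\varphi_j-\psi_j)(z_j).
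\end{equation}

Suppose $g(P,P')=Q$. If $P,P'$ are words, we get (\ref{eq:machine}) by summing over the steps of the computation (iii). The general case follows by bilinearity.

Conversely, suppose (\ref{eq:machine}) holds. The maps $\varphi_j,\psi_j$ preserve the degrees in $t$ and $t'$, so we may assume $z_j\in E_{11}$. Define a linear map $\Phi:E_{11}\to\A$ as follows. If the rules lead from $(w,w')$, in zero or more steps, to a pair $(\#v\sigma_1,\#)$ with $v\in W$, put $\Phi\{w,w'\}=v$. Otherwise put $\Phi\{w,w'\}=0$. By (i) and (ii), this value is well defined and does not change when a rule is applied. So $\Phi$ kills the right-hand side of (\ref{eq:machine}). By (iii) it sends the left-hand side to $g(P,P')-Q$. This proves the claim.

Finally, $(\#P\sigma_0)\circ t$ is obtained from $P\circ t$ by the substitution $t\mapsto[\sigma_0,t]$ followed by the bracket with $\#$. The other entries of the left-hand side are obtained in the same way. Hence (\ref{eq:machine}) is an e-definable condition on $P\circ t$, $P'\circ t$ and $Q\circ t$.
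\end{proof}

Fixing the second argument, we get the same statement for linear maps. This remark also applies to the next lemma. Its proof reduces integer combinations to relations with three terms, as is done in embedding theorems for recursively presented Lie algebras \cite{Chi}.

\begin{lemma}\label{le:bilinear}
Let $\Z W$ be the free abelian group on $W$. For every computable function $\Lambda:W\times W\to\Z W$, the induced bilinear map $\Lambda:\A\times\A\to\A$ is e-definable.
\end{lemma}

\begin{proof}
Fix a computable bijection $\chi:\Z W\to W$. Let $\varepsilon:\A\to\A$ be the linear map that sends the word $\chi(\alpha)$ to the image of $\alpha$ in $\A=K\otimes\Z W$. By the usual presentation of the tensor product, $\ker\varepsilon$ is spanned by the elements
$$
\chi(\alpha+\beta)-\chi(\alpha)-\chi(\beta),\qquad\alpha,\beta\in\Z W.
$$
Enumerate the pairs $(\alpha,\beta)$ by the words of $W$. Then $\ker\varepsilon$ is the image of $g_1-g_2-g_3$, where the $g_i$ are linear extensions of computable functions $W\to W$. So $\ker\varepsilon$ is e-definable by Lemma \ref{le:machine}.

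Let $g$ be the bilinear extension of $(v,v')\mapsto\chi(\Lambda(v,v'))$, and let $g_0$ be the linear extension of $v\mapsto\chi(v)$. Then $\varepsilon g=\Lambda$ and $\varepsilon g_0$ is the identity. Hence $\Lambda(P,P')=Q$ if and only if $g(P,P')-g_0(Q)\in\ker\varepsilon$, and this condition is e-definable.
\end{proof}

\begin{lemma}\label{le:assoc}
Every listable set $S\subseteq\A^n$ is e-definable.
\end{lemma}

\begin{proof}
Number the words of $W$ effectively as $w_0,w_1,\ldots$, and fix a computable bijection $(i,j)\mapsto w_{ij}$ from $\N^2$ to $W$. All the linear and bilinear maps below are given by their values on words, and are e-definable by Lemma \ref{le:bilinear}.

First we define the subset $W$ of $\A$. Put $C(w_i,w_j)=w_{ij}$ for $i\neq j$, $C(w_i,w_i)=0$, and $D(w_i)=w_0$. For $Z=\sum\zeta_iw_i$ the conditions $C(Z,Z)=0$ and $D(Z)=w_0$ say that $\zeta_i\zeta_j=0$ for $i\neq j$ and $\sum\zeta_i=1$. Since $K$ is a domain, this means $Z\in W$.

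Let $S$ be given by parameters $\kappa_1,\ldots,\kappa_s$ and systems $\Sigma_e$. By introducing variables for products we may assume that all equations have degree at most two. Rename all variables of $\Sigma_e$ as $\xi_1,\xi_2,\ldots$, so that the first $s$ of them stand for the parameters. Using a new variable $\xi_0$, which stands for $1$, write $\Sigma_e$ as
$$
\sum_{i,j}\gamma_{eijl}\,\xi_i\xi_j=0\qquad(0\leq l\leq l_e),
$$
where the integers $\gamma_{eijl}$ are computable. Put
$$
\Pi(w_i,w_j)=w_{ij},\qquad\Lambda(w_e,w_{ij})=\sum_{l=0}^{l_e}\gamma_{eijl}\,w_l.
$$
Let $T(w_i)=w_i$ for $i\leq s$, and $T(w_i)=0$ for $i>s$. If the variable $\xi_i$ of $\Sigma_e$ stands for a coordinate in $\A^n$, let $\Omega(w_e,w_i)$ be the corresponding basis vector of $\A^n$. Otherwise let $\Omega(w_e,w_i)=0$.

For $P=\sum\xi_iw_i\in\A$ the conditions
$$
T(P)=w_0+\kappa_1w_1+\ldots+\kappa_sw_s,\qquad\Lambda(w_e,\Pi(P,P))=0
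$$
say that the coefficients of $P$ solve $\Sigma_e$ with the given parameters. The element of $S$ determined by this solution is $\Omega(w_e,P)$. Quantifying existentially over $w_e\in W$ and $P\in\A$, we obtain an e-definition of $S$.
\end{proof}

\begin{theorem}\label{th:main}
Let $L$ be a free Lie algebra of rank $>1$ over an integral domain $K$, and let $H$ be a small subalgebra. (If $K$ is a field, $H$ is any proper finitely generated subalgebra.) Then a set $S\subseteq H^n$ is e-definable in $L$ if and only if it is listable.
\end{theorem}

\begin{proof}
An e-definable $S$ is listable by Lemma \ref{le:listable}. Conversely, let $S$ be listable and $H=\langle u_1,\ldots,u_r\rangle$. Let $S'\subseteq F_r^n$ be the preimage of $S$ under the map $Y\mapsto Y(\bar u)$ applied in each coordinate. By Lemma \ref{le:listable}, $S'$ is listable, also as a subset of $\A^n$. For $Y\in F_r$ we have $Y\circ t=[Y,t]$, so Lemma \ref{le:assoc} shows that $S'$ is e-definable as a subset of $L^n$. Then $S$ is defined by
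$$
\exists\,(Y_1,\ldots,Y_n)\in S'\quad\bigwedge_{i=1}^n\Sub_r(Y_i,\bar u,y_i).
$$
This proves the theorem.
\end{proof}

Theorem \ref{th:main} uses Theorem \ref{th:sub} only for fixed tuples $\bar u$. Letting $\bar u$ vary gives a complete answer in infinite rank.

\begin{theorem}\label{th:infinite}
Let $L$ be a free Lie algebra of infinite rank over a field. A set $D\subseteq L^n$ is e-definable if and only if there are $a_1,\ldots,a_k\in A$, a number $r$, and a listable set $S\subseteq F_{k+r}^n$ such that
$$
D=\{(Y_1(\bar a,\bar u),\ldots,Y_n(\bar a,\bar u))\mid(Y_1,\ldots,Y_n)\in S,\ \bar u\in L^r\}.
$$
\end{theorem}

\begin{proof}
Every finite tuple in $L$ is small. So a set of this form is e-definable by Theorems \ref{th:sub} and \ref{th:main}.

Conversely, let $D$ be the projection to the first $n$ coordinates of the solution set of a finite system $\Sigma$ in $r$ unknowns. Choose distinct $a_1,\ldots,a_k\in A$, $k\geq2$, such that $\langle\bar a\rangle$ contains the constants. Replacing each $a_i$ by $f_i$ gives a system $\Sigma'$ over $F_{k+r}$. Let $S$ be the corresponding projection of its solution set in $F_{k+r}$. By Lemma \ref{le:listable}, $S$ is listable. For each $\bar u\in L^r$, the homomorphism $Y\mapsto Y(\bar a,\bar u)$ sends solutions of $\Sigma'$ to solutions of $\Sigma$.

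It remains to see that every solution $\bar z$ of $\Sigma$ arises in this way. The subalgebra $H=\langle\bar a,\bar z\rangle$ has a reduced basis with at most $k+r$ elements. Its elements of degree one form a basis of $H\cap V$. After a linear change of these, $H$ has a free basis $a_1,\ldots,a_k,u_1,\ldots,u_j$ with $j\leq r$. This basis gives an isomorphism $F_{k+j}\to H$, and the preimage of $\bar z$ solves $\Sigma'$. Now take $\bar u=(u_1,\ldots,u_j,0,\ldots,0)$.
\end{proof}

For $x,y\in L$ write $x\prec y$ if every nonzero homogeneous component of $x$ has smaller degree than every nonzero homogeneous component of $y$. We call conditions of this form \emph{length constraints}.

\begin{theorem}\label{th:finite}
Let $L$ be a free Lie algebra with basis $a_1,\ldots,a_m$, $m\geq2$, over an integral domain. The following are equivalent for $S\subseteq L^n$:
\begin{enumerate}
\item[1)] $S$ is listable;
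\item[2)] $S$ is e-definable in the free Lie algebra with basis $a_1,\ldots,a_{m+1}$;
\item[3)] $S$ is a projection of the solution set in $L$ of a finite system of equations and length constraints.
\end{enumerate}
Moreover, all listable relations on $L$ are e-definable in $L$ if and only if the graph of the isomorphism $\pi:F_m\to L$, $f_i\mapsto a_i$, is e-definable in $L$.
\end{theorem}

\begin{proof}
Conditions 1) and 2) are equivalent by Theorem \ref{th:main}, since $L$ is small in the larger algebra. The constraint $x\prec y$ says that, for some $d$, the coordinates of $x$ in degrees $>d$ and those of $y$ in degrees $\leq d$ vanish. So 3) implies 1), as in Lemma \ref{le:listable}.

If $S$ is listable, then $\pi^{-1}(S)$ is e-definable in $L$ by Lemma \ref{le:listable} and Theorem \ref{th:main}. The graph of $\pi$ is itself listable, so the last statement follows. To deduce 3) from 1) it remains to define this graph with length constraints.

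Let $T$ be the set of all tuples $(Y,f_d,f_{d+1},\ldots,f_{d+m})$ with $d\geq1$, $Y\in F_m$ and $\deg\pi(Y)\leq d+1$. It is a listable relation on the small subalgebra $\langle a,[a,b]\rangle$, so it is e-definable. We claim that $Y\in F_m$ and $y=\pi(Y)$ if and only if there are $p_0,\ldots,p_m$ such that
$$
(Y,p_0,\ldots,p_m)\in T,\qquad y\prec p_1,\qquad p_0\prec Y(a_1+p_1,\ldots,a_m+p_m)-y.
$$
Let $p_i=f_{d+i}$, so that $\deg p_i=d+i+1$. The highest components of the elements $a_i+p_i$ freely generate a subalgebra of $[L,L]$. Hence these elements form a small tuple, and the substitution can be expressed by $\Sub_m$. Further, $Y(a_1+p_1,\ldots,a_m+p_m)-\pi(Y)\in U_{\geq d+2}$. So the two constraints say that $\deg y\leq d+1$ and $\pi(Y)-y\in U_{\geq d+2}$. Since $\deg\pi(Y)\leq d+1$, this is equivalent to $y=\pi(Y)$.
\end{proof}

\section{Single equations and e-interpretability of the arithmetic}

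\begin{theorem}\label{th:single}
In a free Lie algebra of rank $>1$ over an integral domain, every finite system of equations is equivalent to one equation in the same unknowns and of no higher degree. Every e-definable set is a projection of the solution set of one equation of degree at most two.
\end{theorem}

\begin{proof}
Put $J(x)=[f_3,x+[a,x]]$. We show that the linear equation
\begin{equation}\label{eq:single}
[f_1,[f_3,J(x)]]+[f_2,[f_3,J(y)]]=0
\end{equation}
implies $x=y=0$. We may assume that $K$ is a field. Recall that $f_1,f_2,f_3$ have degrees $2,3,4$. So $J(x)$ and $J(y)$ lie in $U_{\geq5}$.

Let $z$ be a homogeneous component of $J(x)$ or $J(y)$. Apply part 1) of Lemma \ref{le:linear}, with $\ell=3$, to the corresponding component of (\ref{eq:single}). We get $[f_3,z]\in F_2\subseteq f_1U+f_2U$. Let $\partial_3$ be given by Lemma \ref{le:derivative} for $f_1,f_2,f_3$ and $\ell=4$. Then $0=\partial_3([f_3,z])=z-\partial_3(z)f_3$, so $z\in Kf_3$ by (P). As $z\in U_{\geq5}$, we have $z=0$. Thus $J(x)=J(y)=0$.

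By (S), $x+[a,x]\in Kf_3$. If $x\neq0$, comparison of lowest components gives $\deg x\geq4$. Then $[a,\hat x]\neq0$, and $x+[a,x]$ has degree at least five, a contradiction. So $x=0$, and likewise $y=0$.

Using (\ref{eq:single}) repeatedly we merge any finite system into one equation. For the second statement, first introduce a new unknown for each bracket in the system, so that all equations have degree at most two.
\end{proof}

\begin{theorem}\label{th:undec}
\begin{enumerate}
\item[1)] The ring $\Z$ is e-interpretable in every free Lie algebra of rank $>1$ over an integral domain of any characteristic.
\item[2)] Let $R$ be a recursively enumerable set of positive integers. There is an equation $Q(y,\bar z)=0$ of degree at most two, with constants $a,b$ only, such that in every free Lie algebra $L$ of rank $>1$ over any integral domain
$$
n\in R\ \Longleftrightarrow\ Q(a^n\circ b,\bar z)=0\text{ has a solution in }L.
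$$
\end{enumerate}
In particular, solvability of a single quadratic equation in a fixed number of unknowns is undecidable in all these algebras.
\end{theorem}

\begin{proof}
All $f_n$ lie in the small subalgebra $H=\langle a,[a,b]\rangle$.

1) Let $\beta$ be a computable bijection from the positive integers to $\Z$. The domain of the map $f_n\mapsto\beta(n)$, and the preimages of the graphs of addition and multiplication, are listable relations on $H$. By Theorem \ref{th:main} this map is an e-interpretation.

2) First let $A=\{a,b\}$. Apply Theorems \ref{th:main} and \ref{th:single} to the set $\{f_n\mid n\in R\}\subseteq H$. This set is listable without parameters, by systems that do not depend on $K$. The machines, substitutions and sets $\B(r,k)$ used in the proofs then do not depend on $K$ either, and all constants are integer combinations of Lie monomials in $a,b$. So one integral equation serves for all $K$. It also serves in every larger rank, because $\langle a,b\rangle$ is a retract of $L$. For the last statement take $R$ non-recursive.
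\end{proof}

\end{document}
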